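\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cost}{cost}

\title{A Short Proof of the Dense Neighborhood Lemma:\\ Domination and Clustering from Biased Random Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite subset of $\mathbb{R}^N$ in which every point is within distance $1$ of at least $\delta|V|$ points. The Dense Neighborhood Lemma (DNL) of Bourneuf, Charbit and Thomass\'e covers $V$ by $\textup{poly}(\delta^{-1},\varepsilon^{-1})$ balls of radius $1+\varepsilon$ centered in $V$, whatever the dimension. It has counterparts for the sphere, the Hamming cube and set systems, as well as a clustering form.

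We give a short proof of these statements which uses neither VC-dimension nor the Sauer-Shelah Lemma. Each neighborhood is imitated by a bias of one fixed random set, and Jensen's inequality shows that a small sample detects all these biases at once. This mechanism comes from PAC-Bayesian learning theory.

The coverings have size $O\left(\frac{1}{\varepsilon^2\delta}\log\frac{2}{\delta}\right)$ in the metric settings and $O\left(\frac{1}{\varepsilon\delta}\log\frac{2}{\delta}\right)$ for set systems. For clusterings with error $\eta$, the original bound $2^{\textup{poly}(\varepsilon^{-1},\eta^{-1})}$ improves to $(2/\eta)^{O(1/\varepsilon^2)}$ and $(2/\eta)^{O(1/\varepsilon)}$ respectively.
\end{abstract}

\section{Introduction}

Suppose that every unit ball centered in a finite set $V$ of points captures a positive fraction of $V$. In bounded dimension, the theorem of Haussler and Welzl~\cite{HW87} shows that boundedly many of these balls cover $V$. In high dimension this fails, because of the pairs whose distance barely exceeds $1$. Bourneuf, Charbit and Thomass\'e~\cite{BCT25} set these pairs apart as the \emph{red edges} of a \emph{trigraph}, and showed that the dimension becomes irrelevant once the covering may use red edges. This is their Dense Neighborhood Lemma, which we prove with the following explicit bound. Throughout, $\delta,\varepsilon,\eta\in(0,1]$; a larger $\varepsilon$ would only weaken the conclusions.

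\begin{restatable}{lemma}{DNLeuclid}\label{lem:euclid}
Let $V\subseteq\mathbb{R}^N$ be finite, with $|B(v,1)\cap V|\geq\delta|V|$ for all $v\in V$. Then $V$ is covered by at most $\left\lceil\frac{128}{\varepsilon^2\delta}\ln\frac{4}{\delta}\right\rceil$ balls of radius $1+\varepsilon$ centered in $V$.
\end{restatable}

The version which is most useful for graphs concerns a set system $\mF$ on $V$. Following~\cite{BCT25}, write $\mF_x$ for the family of members of $\mF$ containing $x$, and let
\[
D_\varepsilon(v)=\{x\in V: |\mF_v\cap\mF_x|\leq\varepsilon|\mF|\},\qquad D(v)=D_0(v).
\]
The \emph{disjointness-ratio} of $\mF$ is $\min_v|D(v)|/|V|$, and $X\subseteq V$ is an \emph{$\varepsilon$-covering} if the sets $D_\varepsilon(x)$, $x\in X$, cover $V$. Here the dependence on $1/\varepsilon$ is linear.

\begin{restatable}{lemma}{DNLsets}\label{lem:sets}
Let $(A_x)_{x\in V}$ be subsets of a nonempty finite set $\Omega$. There is a set $X\subseteq V$ of size at most $\left\lceil\frac{4}{\varepsilon\delta}\ln\frac{4}{\delta}\right\rceil$ with the following property: if $A\subseteq\Omega$ is disjoint from $A_x$ for at least $\delta|V|$ elements $x$, then $|A\cap A_x|\leq\varepsilon|\Omega|$ for some $x\in X$.

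In particular, a set system with disjointness-ratio $\delta$ has an $\varepsilon$-covering of at most this size.
\end{restatable}

The proof in~\cite{BCT25} has two stages. First, each trigraph is shown to have bounded VC-dimension, in the sense of the partial concept classes of Alon, Hanneke, Holzman and Moran~\cite{AHHM21}. Then the Haussler-Welzl theorem is extended to trigraphs by means of the Sauer-Shelah Lemma. The Euclidean case also needs a localization and a random embedding into the Hamming cube.

Later work keeps these two stages. Ivanov, Jung and Nasz\'odi~\cite{IJN26} bound the VC-dimension by a short signed-sum argument, and obtain DNL for bounded subsets of $L_p$ spaces. Alon, Hanneke, Moran and Waknine~\cite{AHMW26} obtain nets for Hamming balls and for $\ell_p$ balls, $1\leq p\leq2$, of the same order as in \cref{lem:euclid}. For halfspaces they also remove the logarithm, but with nets whose points need not belong to $V$.

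Our proof has neither stage. The tool is \cref{lem:net}, a one-paragraph statement about an arbitrary random subset of $V$. Each form of DNL follows by choosing this random subset and evaluating one probability. We do not reprove the net theorem for arbitrary trigraphs of bounded VC-dimension, nor the results of~\cite{BCT25} on tournaments and majority voting which rest on it.

\subsection{Examples of Dense Neighborhood Lemma}

The metric forms of DNL all come from one statement about vectors.

\begin{restatable}{lemma}{DNLvectors}\label{lem:vectors}
Let $(p_x)_{x\in V}$ be unit vectors of a Euclidean space and let $\tau\in\mathbb{R}$. There is a set $X\subseteq V$ of size at most $\left\lceil\frac{8}{\varepsilon^2\delta}\ln\frac{4}{\delta}\right\rceil$ with the following property: if $\norm{a}\leq1$ and $\ip{a}{p_x}\geq\tau$ for at least $\delta|V|$ elements $x$, then $\ip{a}{p_x}>\tau-\varepsilon$ for some $x\in X$.
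\end{restatable}

Each row of \cref{table:examples} describes a small and a large neighborhood of $v$. It also gives a threshold $\tau$, unit vectors $p_x$, and vectors $a_v$ of norm at most $1$ such that
\begin{equation}\label{eq:gap}
\begin{aligned}
\ip{a_v}{p_x}&\geq\tau &&\text{if $x$ is in the small neighborhood of $v$,}\\
\ip{a_v}{p_x}&\leq\tau-\varepsilon/4 &&\text{if $x$ is outside the large neighborhood of $v$.}
\end{aligned}
\end{equation}
The first row is checked in \cref{subsec:dom}, and the others are immediate. So \cref{lem:vectors}, applied with $\varepsilon/4$, proves DNL in every row: if all small neighborhoods have size at least $\delta|V|$, then $O\left(\frac{1}{\varepsilon^2\delta}\log\frac2\delta\right)$ large neighborhoods cover $V$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c|c}
\textbf{Structure} & \textbf{Small} & \textbf{Large} & $p_x$ & $a_v$ & $\tau$\\
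\hline
$V\subseteq\mathbb{R}^N$ & $\norm{v-x}\leq1$ & $\leq1+\varepsilon$ & $\varphi_x$ & $\varphi_v$ & $e^{-1/2}$\\
$V\subseteq\mathbb{S}^N$ & $\ip{v}{x}\geq c$ & $>c-\varepsilon$ & $x$ & $v$ & $c$\\
$V\subseteq\mathbb{S}^N$ & $\ip{v}{x}\leq c$ & $<c+\varepsilon$ & $x$ & $-v$ & $-c$\\
$V\subseteq\{0,1\}^N$ & $d_H(v,x)\leq cN$ & $<(c+\varepsilon)N$ & $\hat x$ & $\hat v$ & $1-2c$\\
$V\subseteq\{0,1\}^N$ & $d_H(v,x)\geq cN$ & $>(c-\varepsilon)N$ & $\hat x$ & $-\hat v$ & $2c-1$\\
0-1 variables $Y_v$ & $\Ex[Y_vY_x]\geq c$ & $>c-\varepsilon$ & $(Y_x,\sqrt{1-\Ex Y_x})$ & $(Y_v,0)$ & $c$
\end{tabular}
\caption{Neighborhoods and their vectors. Here $\hat x_i=(2x_i-1)/\sqrt N$, so $\ip{\hat v}{\hat x}=1-2d_H(v,x)/N$. The $\varphi_x$ are Gaussian bumps, and the last row takes place in $L^2\oplus\mathbb{R}$.}
\label{table:examples}
\end{table}

The graph, digraph and intersection forms of DNL are cases of \cref{lem:sets}. For a digraph, take $\Omega=V$, $A_x=N^-(x)$ and $A=N^+(v)$, and likewise for a graph. For the intersection $D(u)\cap D(v)$, take $\Omega=\mF$, $A_x=\mF_x$ and $A=\mF_u\cup\mF_v$.

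\subsection{Biased random sets}

A union bound over the neighborhoods is useless, since their number grows with $|V|$. We replace them by a single random set $H\subseteq V$. In the metric case $H$ is a random halfspace. For set systems, it is what remains of $V$ after deleting a few random members of $\mF$. For each $v$, a bias of bounded relative entropy makes $H$ resemble the neighborhood of $v$. We choose the sample so that one exponential moment of $H$ is at most $1$, and this single condition controls every bias.

The tools are classical. \cref{lem:net} is a case of McAllester's PAC-Bayesian theorem~\cite{McA99}, in the exponential form used by Catoni~\cite{Cat07}. Langford and Shawe-Taylor~\cite{LST02} and McAllester~\cite{McA03} proved margin bounds by biasing a Gaussian vector, and \cref{lem:vectors} is essentially the error-free case of those bounds. The map $x\mapsto\varphi_x$ goes back to Schoenberg~\cite{Sch38}, and the packing step in \cref{lem:packing} follows Talagrand's proof of the dual Sudakov inequality~\cite[Section~3.3]{LT91}. What we add is the observation that this argument proves DNL directly, the random set which gives the linear bound for set systems, and the derivation of clustering from the same two random sets.

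\subsection{Clustering}

The strongest form of DNL needs no density assumption, and groups the elements whose neighborhoods nearly agree.

\begin{restatable}{lemma}{DNLsetcluster}\label{lem:set-cluster}
For every set system on $V$, there is a partition of $V$ into at most $(2/\eta)^{O(1/\varepsilon)}$ clusters such that $|D(u)\setminus D_\varepsilon(v)|\leq\eta|V|$ whenever $u$ and $v$ share a cluster.
\end{restatable}

\begin{restatable}{lemma}{DNLmetriccluster}\label{lem:metric-cluster}
In every row of \cref{table:examples}, there is a partition of $V$ into at most $(2/\eta)^{O(1/\varepsilon^2)}$ clusters such that, whenever $u$ and $v$ share a cluster, at most $\eta|V|$ elements lie in the small neighborhood of $u$ and outside the large neighborhood of $v$.
\end{restatable}

The bound in~\cite{BCT25} is $2^{\textup{poly}(\varepsilon^{-1},\eta^{-1})}$ in both cases, and its proof requires further VC-dimension estimates for differences of neighborhoods. The bounds above have the shape of Haussler's Packing Lemma~\cite{Hau95}. For small fixed $\eta$, \cref{lem:metric-cluster} matches the lower bound $2^{\Omega(1/\varepsilon^2)}$ given in~\cite{BCT25} for the Hamming cube.

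\subsection*{Organisation of the paper}

\cref{sec:prelim} defines biases and their cost. \cref{sec:trans} proves the sampling lemma, and \cref{sec:cost} describes the two random sets. \cref{sec:DNL} deduces the covering forms of DNL, and then the clustering forms.

\section{Preliminaries}\label{sec:prelim}

The set $V$ is finite and nonempty, and $n=|V|$.

\paragraph{Biases and profiles.}
Let $H$ be a random subset of $V$, determined by a seed with law $P$. A \emph{bias} is another law $Q$ for the seed, with a density $\rho$ with respect to $P$. Its \emph{cost} is the relative entropy $\cost(Q)=\Ex_Q\ln\rho$. For instance, conditioning on an event of probability $p$ costs $\ln(1/p)$. The \emph{profile} of $Q$ is the function $f(x)=Q(x\in H)$ on $V$. A profile has \emph{cost at most $d$} if it comes from a bias of cost at most $d$.

For every bounded function $Z$ of the seed, Jensen's inequality gives
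\[
\Ex_Pe^Z\geq\Ex_Qe^{Z-\ln\rho}\geq e^{\Ex_QZ-\cost(Q)}.
\]
This is the Gibbs (or Donsker-Varadhan) inequality, which we use in the form
\begin{equation}\label{eq:gibbs}
\Ex_QZ\leq\cost(Q)+\ln\Ex_Pe^Z.
\end{equation}

\paragraph{Miscellaneous.}
Let $\Phi$ be the standard normal distribution function. For $s>0$,
\begin{equation}\label{eq:tail}
\Phi(-s)=\frac{1}{\sqrt{2\pi}}\int_0^\infty e^{-(s+u)^2/2}\,du<\tfrac12e^{-s^2/2}.
\end{equation}
For clustering only, we use Hoeffding's inequality~\cite{Hoe63}: the average of $k$ independent 0-1 variables deviates from its mean by at least $s$ with probability at most $2e^{-2ks^2}$.

\section{Transversals in bounded cost}\label{sec:trans}

The following lemma takes the place of the net theorem.

\begin{lemma}\label{lem:net}
Let $H$ be a random subset of $V$ and let $d>0$. There is a set $X\subseteq V$ of size at most $\lceil4d/\delta\rceil$ such that every profile $f$ of cost at most $d$ and of average at least $\delta$ over $V$ satisfies $f(x)\geq\delta/4$ for some $x\in X$.
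\end{lemma}

\begin{proof}
Draw $m=\lceil4d/\delta\rceil$ independent uniform elements $x_1,\dots,x_m$ of $V$, and let
\[
Z=\sum_{i=1}^m\left(\frac{|H|}{2n}-\mathbf{1}[x_i\in H]\right).
\]
If $H$ is fixed and has size $hn$, then $e^{-\mathbf{1}[x_i\in H]}$ has mean $1-(1-1/e)h\leq e^{-h/2}$, so $e^Z$ has mean at most $1$. Averaging over $H$, we can therefore fix $x_1,\dots,x_m$ such that $\Ex_Pe^Z\leq1$. Let $X=\{x_1,\dots,x_m\}$.

Let $Q$ be a bias of cost at most $d$ whose profile $f$ has average at least $\delta$, that is, $\Ex_Q|H|\geq\delta n$. By~\eqref{eq:gibbs},
\[
\frac{m\delta}{2}-\sum_{i=1}^mf(x_i)\leq\Ex_QZ\leq d\leq\frac{m\delta}{4}.
\]
Hence $f(x_i)\geq\delta/4$ for some $i$.
\end{proof}

\begin{remark}
By Markov's inequality, $\Ex_Pe^Z\leq1/p$ with probability at least $1-p$ over the sample. So a uniform sample of size $\lceil4(d+\ln(1/p))/\delta\rceil$ works with probability at least $1-p$, and the coverings below can be found by sampling, as in~\cite{BCT25}.
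\end{remark}

\section{Neighborhoods with bounded cost}\label{sec:cost}

We now exhibit profiles which are smoothed indicator functions of neighborhoods. In both lemmas, the random set is chosen before the neighborhood.

\subsection{Metric-trigraphs}

\begin{lemma}\label{lem:gauss}
Let $(p_x)_{x\in V}$ be unit vectors of a Euclidean space and let $t\in\mathbb{R}$. There is a random subset of $V$ for which, for every vector $b$, the function $x\mapsto\Phi(\ip{b}{p_x}-t)$ is a profile of cost at most $\norm{b}^2/2$.
\end{lemma}

\begin{proof}
The seed is a standard Gaussian vector $g$, and $H=\{x:\ip{g}{p_x}\geq t\}$. Let $Q$ be the Gaussian law translated by $b$. Its density is $\rho(g)=e^{\ip{g}{b}-\norm{b}^2/2}$, so its cost is $\norm{b}^2/2$. Under $Q$, the variable $\ip{g}{p_x}$ is normal with mean $\ip{b}{p_x}$ and variance $1$, which gives the profile.
\end{proof}

\subsection{Disjointness-trigraphs}

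\begin{lemma}\label{lem:deletion}
Let $(A_x)_{x\in V}$ be subsets of a nonempty finite set $\Omega$ and let $\lambda>0$. There is a random subset of $V$ for which, for every $A\subseteq\Omega$, the function $x\mapsto e^{-\lambda|A\cap A_x|/|\Omega|}$ is a profile of cost at most $\lambda$.
\end{lemma}

\begin{proof}
The seed is a set $S\subseteq\Omega$ which omits each element independently with probability $e^{-\lambda/|\Omega|}$, and $H=\{x:S\cap A_x=\emptyset\}$. Condition on $S\subseteq A$. This event has probability at least $e^{-\lambda}$, so the cost is at most $\lambda$. The elements of $A$ keep their joint law, and now $x\in H$ exactly when $S$ omits all of $A\cap A_x$, which gives the profile.
\end{proof}

\section{Dense Neighborhood Lemmas}\label{sec:DNL}

\subsection{Dominating dense trigraphs}\label{subsec:dom}

\DNLsets*

\begin{proof}
Use \cref{lem:deletion} with $\lambda=\frac1\varepsilon\ln\frac4\delta$, and let $X$ be given by \cref{lem:net} with $d=\lambda$. If $A$ is disjoint from at least $\delta n$ of the sets $A_x$, then its profile equals $1$ on at least $\delta n$ elements. So some $x\in X$ satisfies $e^{-\lambda|A\cap A_x|/|\Omega|}\geq\delta/4=e^{-\lambda\varepsilon}$, as required. For the last assertion, take $\Omega=\mF$, $A_x=\mF_x$, and $A=\mF_v$ for each $v\in V$.
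\end{proof}

\DNLvectors*

\begin{proof}
Let $\lambda=\frac1\varepsilon\sqrt{2\ln(4/\delta)}$. Use \cref{lem:gauss} with $t=\lambda\tau$, and let $X$ be given by \cref{lem:net} with $d=\lambda^2/2$ and with $\delta/2$ in place of $\delta$. For $a$ as in the statement, $b=\lambda a$ gives the profile
\[
f(x)=\Phi\bigl(\lambda(\ip{a}{p_x}-\tau)\bigr),
\]
which has cost at most $d$ and is at least $1/2$ on at least $\delta n$ elements. So some $x\in X$ satisfies $f(x)\geq\delta/8$. Since $\delta/8=\frac12e^{-\lambda^2\varepsilon^2/2}>\Phi(-\lambda\varepsilon)$ by~\eqref{eq:tail}, we get $\ip{a}{p_x}>\tau-\varepsilon$.
\end{proof}

\DNLeuclid*

\begin{proof}
For $x\in V$, define $\varphi_x\in L^2(\mathbb{R}^N)$ by $\varphi_x(z)=(2/\pi)^{N/4}e^{-\norm{z-x}^2}$. Completing the square,
\[
\ip{\varphi_v}{\varphi_x}=e^{-\norm{v-x}^2/2}\,(2/\pi)^{N/2}\int_{\mathbb{R}^N}e^{-2\norm{z-(v+x)/2}^2}\,dz=e^{-\norm{v-x}^2/2}.
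\]
So the $\varphi_x$ are unit vectors of their span, which is a Euclidean space. The function $r\mapsto e^{-r^2/2}$ is decreasing for $r\geq0$, with derivative at most $-2e^{-2}<-1/4$ on $[1,2]$. Hence~\eqref{eq:gap} holds with $p_x=\varphi_x$, $a_v=\varphi_v$ and $\tau=e^{-1/2}$. The set $X$ given by \cref{lem:vectors} with $\varepsilon/4$ in place of $\varepsilon$ then meets $B(v,1+\varepsilon)$ for every $v\in V$.
\end{proof}

\subsection{Clustering variants}\label{subsec:clustering}

Clustering also reduces to a statement about profiles.

\begin{lemma}\label{lem:packing}
Let $H$ be a random subset of $V$ and let $d\geq1$. The profiles of cost at most $d$ can be split into at most $(2/\eta)^{O(d)}$ classes such that any two profiles $f,f'$ of one class satisfy $|f-f'|<1/4$ on all but at most $\eta n$ elements.
\end{lemma}

\begin{proof}
Call two functions on $V$ \emph{close} if they differ by less than $1/16$ on all but at most $\eta n/4$ elements. Take $k=\lceil128\ln(16/\eta)\rceil$ independent copies of $H$, and let $h(x)$ be the fraction of them which contain $x$. For a profile $f$, let $G_f$ be the event that $h$ is close to $f$.

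Let $f$ come from a bias $Q$ of cost at most $d$. Under the product law $Q^k$, Hoeffding's inequality shows that each $x$ satisfies $|h(x)-f(x)|\geq1/16$ with probability at most $\eta/8$. So $Q^k(G_f)\geq1/2$ by Markov's inequality, and in particular $p=P^k(G_f)$ is positive. As $Q^k$ is a bias of $P^k$ of cost at most $kd$, inequality~\eqref{eq:gibbs} with $Z=\ln(1/p)\,\mathbf{1}_{G_f}$ gives $\frac12\ln(1/p)\leq kd+\ln2$. Thus $p\geq e^{-2kd}/4$.

A maximal family of profiles $f_0$ of cost at most $d$ with pairwise disjoint events $G_{f_0}$ therefore has at most $4e^{2kd}=(2/\eta)^{O(d)}$ members. Assign each $f$ to a member $f_0$ such that $G_f$ meets $G_{f_0}$. If $f$ and $f'$ are both assigned to $f_0$, there are functions $h,h'$ such that consecutive terms of $f,h,f_0,h',f'$ are close. The triangle inequality concludes.
\end{proof}

\DNLsetcluster*

\begin{proof}
By \cref{lem:deletion}, each $f_v(x)=e^{-|\mF_v\cap\mF_x|/(\varepsilon|\mF|)}$ is a profile of cost at most $1/\varepsilon$. Cluster the elements $v$ according to the class of $f_v$ in \cref{lem:packing}. On $D(u)\setminus D_\varepsilon(v)$ we have $f_u-f_v>1-1/e>1/4$, so this set has size at most $\eta n$ when $u$ and $v$ share a cluster.
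\end{proof}

\DNLmetriccluster*

\begin{proof}
By \cref{lem:gauss}, each $f_v(x)=\Phi\bigl(\frac8\varepsilon(\ip{a_v}{p_x}-\tau)\bigr)$ is a profile of cost at most $32/\varepsilon^2$. By~\eqref{eq:gap} and~\eqref{eq:tail}, we have $f_u\geq1/2$ on the small neighborhood of $u$, and $f_v\leq\Phi(-2)<1/4$ outside the large neighborhood of $v$. Again, cluster according to \cref{lem:packing}.
\end{proof}

\begin{remark}
The original bound $2^{\textup{poly}(\varepsilon^{-1},\eta^{-1})}$ does not even need \cref{lem:packing}: one can classify against a sample, as in~\cite{BCT25}. Let $\gamma=\varepsilon/4$, and take $X$ from \cref{lem:vectors} with density $\eta$, threshold $\gamma/2$ and gap $\gamma/4$. Cluster the elements $v$ according to the integers $\lfloor2\ip{a_v}{p_x}/\gamma\rfloor$, $x\in X$. Suppose that at least $\eta n$ elements lie in the small neighborhood of $u$ and outside the large neighborhood of $v$. By~\eqref{eq:gap}, the lemma applies to $a=(a_u-a_v)/2$ and yields $x\in X$ with $\ip{a_u-a_v}{p_x}>\gamma/2$. So $u$ and $v$ lie in different clusters.

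This covers set systems too. If $Y_x$ indicates whether a uniformly random member of $\mF$ contains $x$, then $D(v)$ and $D_\varepsilon(v)$ satisfy~\eqref{eq:gap} with $p_x=(Y_x,\sqrt{1-\Ex Y_x})$, $a_v=(-Y_v,0)$ and $\tau=0$.
\end{remark}

\end{document}
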